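\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\CO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Non-Liftable Calabi--Yau Varieties]
{Non-Liftable Calabi--Yau Varieties of Logarithmic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p\geq5$ and every $n\geq2\lfloor\log_2p\rfloor+4$, we construct a smooth projective simply connected Calabi--Yau $n$-fold in characteristic $p$ that lifts neither modulo $p^2$ nor to characteristic zero. The examples previously available for all $p$ had dimension at least $2p$. Hence the lifting bound asked for by van der Geer and Katsura, if it exists, grows at least exponentially with the dimension. If canonical singularities are allowed, dimension $\lceil\log_2\log_2p\rceil+5$ suffices.
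\end{abstract}
\maketitle

\section{Introduction}

Deligne proved that every K3 surface in positive characteristic lifts to characteristic zero \cite{Del81}. This fails for Calabi--Yau threefolds. Hirokado \cite{Hir99} and Schr\"oer \cite{Sch04} found counterexamples in characteristics $2$ and $3$, and Burek--Chmiel--Cynk--Oczko \cite{BCCO26} recently found one in characteristic $5$. Non-projective examples, which are algebraic spaces, are known for finitely many further primes \cite{Sch09}, \cite{CvS09}, \cite{CS12}.

Van der Geer and Katsura \cite[\S7]{GK03} asked for a function $f$ such that every smooth Calabi--Yau $n$-fold in characteristic $p>f(n)$ lifts to characteristic zero. Achinger--Zdanowicz \cite[Theorem 1]{AZ17} gave non-liftable examples of dimensions $2p$ and $2p+1$ for all $p\geq5$, so $f$ must grow at least linearly. For quasi-$F$-split Calabi--Yau varieties a linear bound does hold: by Takamatsu \cite{Tak26}, they lift whenever $p$ is odd and $p\geq n-1$. We show that in general no linear or polynomial bound is possible.

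Throughout, $k$ is an algebraically closed field of characteristic $p\geq5$. A \emph{Calabi--Yau variety} is a normal projective Gorenstein variety $Y$ with $\omega_Y\cong\CO_Y$ and $H^i(Y,\CO_Y)=0$ for $0<i<\dim Y$. The letter $R$ always denotes an Artinian local ring with residue field $k$. A \emph{lifting} of a $k$-scheme over $R$ is a flat $R$-scheme with that closed fibre. We call a variety \emph{strongly non-liftable} if $p=0$ in every $R$ over which it lifts. Such a variety does not lift to $W_2(k)$, and it has no formal lifting to any extension of $W(k)$, however ramified.

\begin{theorem}
\label{thm:smooth}
For every $n\geq2\lfloor\log_2p\rfloor+4$, there is a smooth, simply connected, strongly non-liftable Calabi--Yau variety of dimension $n$ over $k$. In particular, any function $f$ as in the question of van der Geer and Katsura satisfies
\[
f(n)>2^{\lfloor n/2\rfloor-2}\qquad(n\geq8).
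\]
\end{theorem}

With canonical singularities, the characteristic can be doubly exponential in the dimension.

\begin{theorem}
\label{thm:canonical}
For every $n\geq\lceil\log_2\log_2p\rceil+5$, there is a strongly non-liftable Calabi--Yau variety of dimension $n$ over $k$ with at worst canonical hypersurface singularities.
\end{theorem}

In both theorems the dimension still tends to infinity with $p$, so we do not decide whether $f$ exists.

The obstruction comes from a rational elliptic surface $S$ with a fibre of additive type and multiplicity $p$. Such fibres were studied by Harbourne--Lang \cite{HL88}. Our $S$ is a characteristic $p$ version of the Painlev\'e VI surface \cite{Sak01}. It cannot be lifted together with the components of this fibre and one smooth fibre. By the blow-up method of Liedtke--Satriano \cite{LS14}, this gives a strongly non-liftable threefold $V$.

The main work is to dominate $V$ by a Calabi--Yau variety of small dimension. The threefold carries a boundary $\Delta$ with $N(K_V+\Delta)\sim0$, where $N>p$. We remove factors from $N$ by passing to projective bundles, keeping the variety smooth and the boundary normal crossing. When $N=2$ we take a double cover, as in the second construction of \cite{AZ17}. Theorem \ref{thm:canonical} uses the recursion $M\mapsto M(M+1)$ of Sylvester's sequence, which Esser--Totaro--Wang \cite{ETW22} and Singh \cite{Sin25} used to construct Calabi--Yau varieties of large index.

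Appendix \ref{app:small} lists smooth examples of smaller dimension for special primes, such as a fivefold in characteristic $23$.

\section{Liftings and Calabi--Yau Pairs}
\label{sec:framework}

A \emph{tower} over a smooth projective variety $V$ is a morphism $h\colon Z\to V$ composed of projectivizations of vector bundles and blow-ups along smooth centres. If its relative dimension is $d$, then
\begin{equation}
\label{eq:tower}
Rh_*\CO_Z=\CO_V,\qquad Rh_*\omega_Z=\omega_V[-d],
\end{equation}
since this holds at each step. When no confusion can arise, a divisor and its pull-back or strict transform are denoted by the same letter.

Part (1) of the next lemma is \cite[Theorem 3.1]{CvS09}. Part (2) is taken from \cite[\S2]{LS14}, and we recall its proof.

\begin{lemma}
\label{lem:descent}
Let $g\colon Y\to Z$ be a proper morphism of $k$-schemes of finite type with $g_*\CO_Y=\CO_Z$ and $R^1g_*\CO_Y=0$. Let $Y_R$ be a lifting of $Y$.
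\begin{enumerate}
\item The ringed space $Z_R=(Z,g_*\CO_{Y_R})$ is a lifting of $Z$, and $g$ lifts to a morphism $Y_R\to Z_R$.
\item If $Z$ is smooth and $g$ is the blow-up along a smooth subscheme $T$ of codimension at least two, then $T$ lifts to a closed subscheme of $Z_R$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of \textup{(2)}]
Let $X$ be the exceptional divisor. Its normal bundle restricts to $\CO(-1)$ on the fibres of $X\to T$, so it has no cohomology. Hence $X$ lifts to a closed subscheme $X_R\subset Y_R$. Part (1), applied to $X\to T$, gives a lifting $T_R$. The restriction map $g_*\CO_{Y_R}\to g_*\CO_{X_R}$ defines a morphism $T_R\to Z_R$. This is a closed immersion because its reduction is one.
\end{proof}

All our Calabi--Yau varieties arise as follows.

\begin{lemma}
\label{lem:double-cover}
Let $V$ be a strongly non-liftable smooth projective variety with $H^i(V,\CO_V)=0$ for $i>0$. Let $h\colon Z\to V$ be a tower of relative dimension $d\geq2$, and let $B\in|-2K_Z|$ be reduced. Then the double cover $\pi\colon Y\to Z$ with $\pi_*\CO_Y=\CO_Z\oplus\omega_Z$ branched along $B$ is a strongly non-liftable Calabi--Yau variety. It is smooth if $B$ is smooth.
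\end{lemma}

\begin{proof}
Locally $Y$ is a hypersurface $w^2=b$, where $b$ is an equation of $B$. Thus it is Gorenstein, it is normal because $B$ is reduced, and it is smooth if $B$ is. Adjunction gives $\omega_Y\cong\CO_Y$. By \eqref{eq:tower} and Serre duality,
\[
H^i(Y,\CO_Y)=H^i(Z,\CO_Z)\oplus H^i(Z,\omega_Z)
\]
is $k$ for $i=0,\dim Y$ and is zero otherwise. Finally,
\[
R(h\pi)_*\CO_Y=\CO_V\oplus\omega_V[-d].
\]
As $d\geq2$, Lemma \ref{lem:descent}(1) turns a lifting of $Y$ into a lifting of $V$ over the same ring.
\end{proof}

A \emph{pair of level $N$} consists of a smooth projective variety $Z$ and an effective $\BQ$-divisor $\Delta$ with $N\Delta\in|-NK_Z|$. We call it \emph{snc} if $\Supp\Delta$ has simple normal crossings and all coefficients are less than $1$. We call it \emph{klt} if it has a log resolution on which all coefficients of the crepant pull-back of $\Delta$ are less than $1$.

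Let $(Z,\Delta)$ be an snc pair. Suppose that two smooth divisors $D_1,D_2$ without common components occur in $\Delta$ with coefficients $c_1,c_2$, where $c_1+c_2\geq1$. On the blow-up of $D_1\cap D_2$, the crepant pull-back of $\Delta$ contains the exceptional divisor with coefficient $c_1+c_2-1$. It is therefore an snc pair of the same level, in which $D_1$ and $D_2$ are disjoint. We call this operation \emph{separating} $D_1$ and $D_2$. If $c_1+c_2=1$, it adds no new component to the boundary.

\section{A Non-Liftable Rational Threefold}
\label{sec:threefold}

Let $C_0$ be the negative section of the Hirzebruch surface $\mathbb F_2$. Its complement is the total space of $\CO_{\BP^1}(2)$, with base coordinate $z$ and fibre coordinate $y$. Let $S$ be the blow-up of $\mathbb F_2$ at the eight points
\[
(z,y)=(1,\pm1),\ (2,\pm1),\ (3,\pm1),\ (4,0),\ (4,1).
\]
For $1\leq i\leq4$, let $C_i$ be the strict transform of the fibre $z=i$. The curves $C_0,\ldots,C_4$ are $(-2)$-curves, and
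\[
D=2C_0+C_1+C_2+C_3+C_4\in|-K_S|
\]
has degree zero on each of them.

The anticanonical sections of $\mathbb F_2$ are the polynomials $q_0y^2+q_2(z)y+q_4(z)$ with $\deg q_i\leq i$. Suppose that one vanishes at the eight points. The first six give $q_2(1)=q_2(2)=q_2(3)=0$, so $q_2=0$. The last two then give $q_0=0$, and $q_4$ is determined up to a scalar. Hence $h^0(S,\CO_S(D))=1$. Since $H^1(S,\CO_S)=0$, we obtain
\begin{equation}
\label{eq:no-section}
H^0(D,\CO_D(D))=0.
\end{equation}

\begin{lemma}
\label{lem:period}
\leavevmode
\begin{enumerate}
\item Let $S_R$ be a lifting of $S$, and let $C_{i,R}\subset S_R$ be liftings of the five curves $C_i$. Put $D_R=2C_{0,R}+C_{1,R}+\cdots+C_{4,R}$. For an integer $m$, the line bundle $\CO_{D_R}(mD_R)$ is trivial if and only if $m=0$ in $R$.
\item The linear system $|pD|$ is a base-point-free pencil. Its general member is a smooth curve disjoint from $D$.
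\end{enumerate}
\end{lemma}

\begin{proof}
\textup{(1)} The $C_{i,R}$ are relative Cartier divisors. Put $T_R=C_{0,R}+\cdots+C_{4,R}$. Its closed fibre $T$ is a tree of smooth rational curves, so $H^1(T,\CO_T)=0$ and $H^0(T_R,\CO_{T_R})=R$. The ideal of $T_R$ in $D_R$ has square zero and equals
\[
I_R=\CO_{S_R}(-T_R)|_{C_{0,R}}.
\]
Its reduction $I$ is a line bundle of degree $-2$ on $C_0\cong\BP^1$. Hence $H^1(I_R)$ is a free $R$-module of rank one with reduction $H^1(I)$. The exact sequence
\[
0\longrightarrow I_R\longrightarrow\CO_{D_R}^\times\longrightarrow\CO_{T_R}^\times\longrightarrow1
\]
identifies the additive group $H^1(I_R)$ with the kernel of $\Pic(D_R)\to\Pic(T_R)$.

The bundle $\CO_{S_R}(D_R)$ is trivial on $T$, as it has degree zero on each component. It is then trivial on $T_R$, because $H^1(T,\CO_T)=0$. Thus $\CO_{D_R}(D_R)$ is given by a class $\varphi\in H^1(I_R)$. By \eqref{eq:no-section}, the reduction of $\varphi$ is nonzero, so $\varphi$ is a basis of $H^1(I_R)$. Therefore $m\varphi=0$ exactly when $m=0$ in $R$.

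\textup{(2)} Apply (1) with $R=k$. For $0<m<p$, the bundle $\CO_D(mD)$ is nontrivial, but trivial on $T$. A section that is nonzero on $T$ would trivialize it, so every section lies in $H^0(I(mD))=0$. Its Euler characteristic is $\chi(\CO_T)+\chi(I)=0$, so it has no cohomology. By induction on $m$,
\[
h^0(S,\CO_S((p-1)D))=1,\qquad H^1(S,\CO_S((p-1)D))=0.
\]
Since $\CO_D(pD)\cong\CO_D$ and $h^0(\CO_D)=1$, it follows that $h^0(S,\CO_S(pD))=2$ and that some member of $|pD|$ is disjoint from $D$. We obtain a morphism $S\to\BP^1$.

The curve in its Stein factorization is rational. If it has degree $d$ over $\BP^1$, then $h^0(S,\CO_S(pD))=d+1$, so $d=1$. The fibres have arithmetic genus one by adjunction. As $p\geq5$, the general fibre is smooth \cite{BM76}.
\end{proof}

\begin{proposition}
\label{prop:threefold}
Let $F_1,\ldots,F_j\in|pD|$ be distinct smooth members, with $j\geq1$. Let $P\to S$ be a $\BP^1$-bundle with a section $H$, which we identify with $S$. Blow up $P$ along the disjoint curves $C_1,\ldots,C_4,F_1,\ldots,F_j\subset H$, and then along the curve $C_0$ in the strict transform of $H$. The resulting threefold $V$ is strongly non-liftable, and $H^i(V,\CO_V)=0$ for $i>0$.
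\end{proposition}

\begin{proof}
The vanishing follows from \eqref{eq:tower}. Let $V_R$ be a lifting of $V$. Apply Lemma \ref{lem:descent} to the two blow-ups and then to $P\to S$. This gives a lifting $S_R$ of $S$, together with liftings of all the centres and morphisms from them to $S_R$. On each curve, the reduction of this morphism is a closed immersion. Hence $C_0,\ldots,C_4$ and $F_1$ lift to closed subschemes $C_{i,R}$ and $F_R$ of $S_R$.

The map $\Pic(S_R)\to\Pic(S)$ is injective because $H^1(S,\CO_S)=0$. Therefore $F_R\sim pD_R$. As $F_R$ is disjoint from $D_R$, the bundle $\CO_{D_R}(pD_R)$ is trivial. Lemma \ref{lem:period}(1) gives $p=0$ in $R$.
\end{proof}

\section{Calabi--Yau Varieties over the Threefold}
\label{sec:construction}

\subsection{Smooth varieties}

The following lemma divides the level of a pair by $a$ and raises its dimension by $r$. It is useful because $a$ may be much larger than $r$.

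\begin{lemma}
\label{lem:step}
Let $M\geq2$ and $r\geq1$. Let $a_0=1$, and let $a_1,\ldots,a_r$ be integers with $1\leq a_i\leq M$. Assume that $a=a_0+\cdots+a_r$ is prime to $p$, and put $N=aM$. Let $(Z,\Delta)$ be an snc pair of level $N$ with
\[
\Delta=\frac1N(A+B)+\Bigl(1-\frac1N\Bigr)E+\Gamma .
\]
Suppose that:
\begin{enumerate}
\item no two of $A,B,E,\Gamma$ have a common component;
\item $A$ and $B$ are smooth, $E$ is reduced, and $M\Gamma$ is integral;
\item $A\cap E=\emptyset$, and $B=0$ unless $a=2$.
\end{enumerate}
Then there are a tower $Z'\to Z$ of relative dimension $r$ and an snc pair $(Z',\Delta')$ of level $M$ with
\[
\Delta'=\frac1MA'+\Bigl(1-\frac1M\Bigr)E'+\sum_{i=0}^r\Bigl(1-\frac{a_i}M\Bigr)H_i+\Gamma'.
\]
Here $A'$ is smooth and nonempty, $E'$ is reduced, and the $H_i$ are prime divisors. The divisor $\Gamma'$ is the pull-back of $\Gamma$ and has the same coefficients. No two summands have a common component.
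\end{lemma}

\begin{proof}
\emph{The projective bundle.}
Put $L=-M(K_Z+E+\Gamma)-B$. The relation $N(K_Z+\Delta)\sim0$ reads
\[
aM(K_Z+E+\Gamma)+A+B-E\sim0.
\]
Since $aB=2B$ by (3), it gives $aL\sim A-B-E$.

Let $P=\operatorname{Proj}\operatorname{Sym}(\CO_Z(L)\oplus\CO_Z^{\oplus r})$, with tautological class $\xi$. It has homogeneous coordinates $x_0\in H^0(\xi-L)$ and $x_1,\ldots,x_r\in H^0(\xi)$. Put $H_i=\{x_i=0\}$, so that $K_P\sim K_Z-\sum H_i$. Let $\alpha,\beta,\varepsilon$ be sections defining $A,B,E$. Then
\begin{equation}
\label{eq:fermat}
\Phi=\alpha x_0^a+\beta\varepsilon\,(x_1^a+\cdots+x_r^a)
\end{equation}
defines a divisor $A_P\sim a\xi+B+E$. Set
\[
\Delta_P=\frac1MA_P+\Bigl(1-\frac1M\Bigr)E+\sum_{i=0}^r\Bigl(1-\frac{a_i}M\Bigr)H_i+\Gamma .
\]
This pair has level $M$, because
\[
\begin{aligned}
M(K_P+\Delta_P)&\sim M(K_Z+E+\Gamma)-E-\sum a_iH_i+A_P\\
&\sim-(L+B)-E-(a\xi-L)+(a\xi+B+E)=0.
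\end{aligned}
\]
The divisor $E+\sum H_i+\Supp\Gamma$ on $P$ has simple normal crossings. It remains to put $A_P$ in good position.

\smallskip
\emph{Away from $E$.}
Let $W$ be an intersection of components of $\Gamma$, where $W=Z$ is allowed. Let $J\subset\{0,\ldots,r\}$ be nonempty. Consider the locus over $W\setminus E$ on which $x_i\neq0$ exactly for $i\in J$. We check on the affine cone that the restriction of $\Phi$ to this locus has nonzero differential at each of its zeros.

If $J=\{0\}$, then $\Phi=\alpha x_0^a$, and $A$ is transversal to $W$. Otherwise choose $i\in J$ with $i\geq1$. Where $\beta\neq0$, we have
\[
\partial\Phi/\partial x_i=a\beta\varepsilon x_i^{a-1}\neq0.
\]
At a zero with $\beta=0$, we have $a=2$, $r=1$ and $\alpha x_0=0$. There $d\Phi=x_0^2\,d\alpha+\varepsilon x_1^2\,d\beta$, which is nonzero along $W$ because $\Supp\Delta$ has simple normal crossings. Thus $A_P$ is smooth and $(P,\Delta_P)$ is snc over $Z\setminus E$.

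\smallskip
\emph{Along $E$.}
As $\alpha$ is a unit along $E$, the set $A_P\cap E$ equals $H_0\cap E$. Fix a point of this set, and choose $j\geq1$ with $x_j\neq0$ there. Near this point $A_P$ has the equation
\[
u_1^a+u_2\cdots u_s\,h=0,\qquad
u_1=\frac{x_0}{x_j},\quad
h=\frac\beta\alpha\sum_{i\geq1}\Bigl(\frac{x_i}{x_j}\Bigr)^a,
\]
where $u_2,\ldots,u_s$ define the components of $E$ through the point and $s\geq2$. Let $w_1,\ldots,w_t$ define the divisors $H_i$ with $i\geq1$ and the components of $\Gamma$ that pass through the point.

If $h$ is a unit, we absorb it into $u_2$ and assume $h=1$. If $h$ vanishes at the point, then the $u_i$, the $w_i$ and $h$ form part of a regular system of parameters. For $r=1$ this holds because $h=\beta/\alpha$. For $r\geq2$ it holds because $\beta$ is a unit and the Fermat hypersurface of degree $a$ is transversal to the coordinate strata. So, \'etale locally, we may take the $u_i$ and $w_i$ to be coordinates on an affine space, with $h$ equal either to $1$ or to a further coordinate.

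Put $Q=aH_0$. Whenever a component $Q_i$ of $Q$ meets a component $E_l$ of $E$, let $\mu$ be the blow-up of $Q_i\cap E_l$, with exceptional divisor $X$. Replace
\[
Q,\ E,\ A_P\qquad\text{by}\qquad\mu^*Q-X,\ \ \mu^*E-X,\ \ \mu^*A_P-X.
\]
The new $Q$ is effective, and the new $E$ is the strict transform of the old one. The divisor $A_P$ keeps a local equation $q+\varepsilon h=0$, where $q$ and $\varepsilon$ now define the current $Q$ and $E$. By induction, $Q_i$ and $E_l$ both have coefficient $1-1/M$ in the boundary. Hence the coefficient of $X$ in the crepant pull-back is
\[
2\Bigl(1-\frac1M\Bigr)+\frac1M-1=1-\frac1M .
\]

The blow-up leaves $E_l$ unchanged as a variety, and it subtracts $Q_i\cap E_l$ from the effective divisor $Q|_{E_l}$. After finitely many steps, therefore, $Q$ is disjoint from $E_l$. We treat the components of $E$ one after another, and arrive at a tower $Z'$ on which $Q\cap E=\emptyset$. Let $A'$ be the final $A_P$, and let $E'$ be the sum of $E$ and all exceptional divisors.

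In the local model all these blow-ups are toric in the variables $u_i$, and they do not involve $h$ or the $w_i$. In particular $\Gamma$ and $H_1,\ldots,H_r$ are simply pulled back. Let $O$ be an orbit of the resulting toric variety. If $O\subset E$, then $q+\varepsilon h$ is a unit along $O$. If $O\subset Q$, it restricts to a unit times $h$. In the remaining case, $q/\varepsilon$ restricts to the character of $O$ with exponent vector $(a,-1,\ldots,-1)$. This character is primitive, so its differential vanishes nowhere. In every case $A'$ meets the stratum transversally. Thus $A'$ is smooth and the crepant pull-back $(Z',\Delta')$ is snc.
\end{proof}

We first apply the lemma to the surface $S$. Two steps with $a=2$ remove the double component of $D$.

\begin{proposition}
\label{prop:fourfold}
Let $M\geq2$ satisfy $4M\equiv1\pmod p$. There are a threefold $V$ as in Proposition \ref{prop:threefold} and a tower $Z\to V$ of relative dimension one that carries an snc pair of level $M$ with boundary
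\[
\frac1MA+\Bigl(1-\frac1M\Bigr)E,
\]
where $A$ is smooth, $E$ is reduced, and $A\cap E=\emptyset$.
\end{proposition}

\begin{proof}
Write $4M=1+jp$, and choose distinct smooth curves $F_1,\ldots,F_j\in|pD|$. Put $A_S=C_1+\cdots+C_4+F_1+\cdots+F_j$. Then
\[
\frac1{4M}(D+F_1+\cdots+F_j)=\frac1{4M}A_S+\frac1{2M}C_0
\]
defines an snc pair of level $4M$ on $S$. Apply Lemma \ref{lem:step} with $a=2$, $A=A_S$, $B=E=0$ and $\Gamma=\frac1{2M}C_0$. Since $E=0$, no blow-up occurs. We obtain a $\BP^1$-bundle $P\to S$ with boundary
\[
\frac1{2M}(A_P+B_P)+\Bigl(1-\frac1{2M}\Bigr)(H_0+H_1),
\]
where $A_P=\{\alpha x_0^2+x_1^2=0\}$ and $B_P$ is the preimage of $C_0$.

The divisor $A_P$ is disjoint from $H_0$ and meets $H_1\cong S$ along $A_S$. Separate $H_1$ from $A_P$, and then from $B_P$. The result is the threefold $V$ of Proposition \ref{prop:threefold} for $H=H_1$, and the boundary keeps the same form. Now apply Lemma \ref{lem:step} on $V$ with $a=2$, $A=A_P$, $B=B_P$, $E=H_0+H_1$ and $\Gamma=0$. This gives a boundary of the required shape, and it only remains to separate $A$ from each component of $E$.
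\end{proof}

Next we treat levels that are powers of two.

\begin{proposition}
\label{prop:dyadic}
Let $e\geq2$, and let $(Z,\Delta)$ be an snc pair of level $2^e$ on a rational variety. Suppose that
\[
\Delta=\frac1{2^e}A+\sum_l\Bigl(1-\frac1{m_l}\Bigr)D_l,
\]
where $A$ is smooth and nonempty, the $D_l$ are distinct prime divisors not contained in $A$, and each $m_l$ divides $2^e$. Then there are a tower $Z'\to Z$ of relative dimension $e-1$ and a smooth divisor in $|-2K_{Z'}|$ whose associated double cover $Y$ is simply connected.
\end{proposition}

\begin{proof}
Let $E$ be the sum of the $D_l$ with $m_l=2^e$, and let $\Gamma$ collect the other terms of the sum. Separate $A$ from each component of $E$, and apply Lemma \ref{lem:step} with $a=2$ and $B=0$. The new pair has the same shape, with $e-1$ in place of $e$. After $e-1$ such steps the level is $2$, so the boundary is half of a reduced divisor. Separating its components pairwise makes this divisor smooth. This defines $Z'$ and $Y$.

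Let $Z_0$ be the variety of level $4$ to which Lemma \ref{lem:step} was last applied, and use the notation of that application. Over the complement of $\Supp(E+\Gamma)$ in $Z_0$, the variety $Z'$ is the blow-up of a $\BP^1$-bundle along $\{x_1=\alpha=0\}$. The branch divisor is the strict transform of
\[
x_0x_1(\alpha x_0^2+\varepsilon x_1^2)=0 .
\]
Choose a closed point $z\in A$ in this open set. The fibre of $Z'$ over $z$ consists of two lines. The branch divisor meets each line transversally, at the node and at one further point. Thus the reduced fibre of $Y$ over $z$ consists of two smooth rational curves with a single common point, and it is simply connected.

Let $Y'\to Y$ be a connected finite \'etale cover of degree $d$. It splits over this fibre. By \cite[X, Th\'eor\`eme 2.1]{SGA1}, it splits after base change to the completed local ring of $Z_0$ at $z$. Hence the geometric generic fibre of $Y'\to Z_0$ has $d$ connected components.

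On the other hand, the ramification divisor of $Y$ over $H_0$ is smooth, projective and birational to $Z_0$. It is rational, hence simply connected \cite[XI, Corollaire 1.2]{SGA1}, and so it lifts to $Y'$. The generic fibre of $Y'\to Z_0$ is therefore connected and has a rational point. It is geometrically connected, and $d=1$.
\end{proof}

\subsection{Canonical singularities}

If we do not insist on normal crossings, the level can be reduced with no condition on the shape of the boundary.

\begin{lemma}
\label{lem:klt-step}
Let $M\geq2$ and $b\in\{1,M\}$, and assume that $a=1+b$ is prime to $p$. If $Z$ carries a klt pair of level $aM$, then some $\BP^1$-bundle over $Z$ carries a klt pair of level $M$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the given boundary, and let $g$ be a section defining $aM\Delta$. Put $L=-MK_Z$, and define $P,\xi,x_i,H_i$ as in the proof of Lemma \ref{lem:step}, with $r=1$. Set
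\[
A=\{gx_0^a+x_1^a=0\},\qquad
\Delta_P=\frac1MA+\Bigl(1-\frac1M\Bigr)H_0+\Bigl(1-\frac bM\Bigr)H_1 .
\]
Then $M(K_P+\Delta_P)\sim MK_Z-H_0-bH_1+a\xi\sim0$.

Pull back $P$ to a log resolution $\widetilde Z$ of $(Z,\Delta)$. In suitable local coordinates $t_i$ on $\widetilde Z$, the section $g$ is a unit times $\prod t_i^{n_i}$, and $K_{\widetilde Z/Z}=\sum d_i\{t_i=0\}$. The klt hypothesis says that
\[
\lambda_i=1+d_i-\frac{n_i}{aM}>0 .
\]
The section $H_0$ is disjoint from $A$ and $H_1$. Near it the crepant boundary is already normal crossing, with coefficients less than $1$. Away from $H_0$, we may rescale $y=x_1/x_0$ \'etale locally so that $A=\{y^a+\prod t_i^{n_i}=0\}$.

For two effective divisors supported on a simple normal crossing divisor, the sum of their ideals becomes principal after finitely many blow-ups of strata \cite{Gow05}. Apply this to $aH_1$ and the divisor of $g$. The strict transform of $A$ then meets only those strata on which the character with exponent vector $(a,-n_1,-n_2,\ldots)$ is a unit. This vector is nonzero modulo $p$, so the intersections are transversal, and we have a log resolution.

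The strict transform of $A$ has coefficient $1/M<1$. Every other divisor to be checked is given by a monomial valuation, with values $v\geq0$ on $y$ and $v_i\geq0$ on $t_i$, not all zero. Its log discrepancy is
\[
\sum_i(1+d_i)v_i+\frac bMv-\frac1M\min\Bigl(av,\sum_in_iv_i\Bigr).
\]
The minimum is at most $\frac ba(av)+\frac1a\sum n_iv_i$, so the log discrepancy is at least $\sum\lambda_iv_i$. This is positive unless all $v_i$ vanish, and in that case the log discrepancy equals $bv/M>0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Put $m=\lfloor\log_2p\rfloor$, $r=m+1$ and $e=n-r-3$. Then $e\geq m\geq2$. Choose $a$ with
\[
r\leq a-1\leq r+p-1,\qquad 2^{e+2}a\equiv1\pmod p .
\]
In particular, $a$ is prime to $p$.

We claim that $a-1=a_1+\cdots+a_r$ with all $a_i\in\{1,2,4,\ldots,2^m\}$. Note that $a-1\leq2^{m+1}+m-1$. If $a-1<2^{m+1}$, its binary expansion has at most $r$ terms. Otherwise $a-1$ is the sum of $2^m$, $2^m$ and at most $m-1$ ones, which is again at most $r$ terms. Since $a-1\geq r$, we can split even terms into halves until there are exactly $r$.

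Proposition \ref{prop:fourfold} gives a fourfold over $V$ with an snc pair of level $2^ea$. Apply Lemma \ref{lem:step} to it with $M=2^e$, the integers $a_i$ above, and $B=\Gamma=0$. We obtain an snc pair of level $2^e$ on a rational variety of dimension $4+r$. Each $a_i$ divides $2^e$, so this pair satisfies the hypotheses of Proposition \ref{prop:dyadic}. That proposition gives a simply connected double cover $Y$ of a tower over $V$, with smooth branch divisor, and
\[
\dim Y=4+r+(e-1)=n .
\]
By Proposition \ref{prop:threefold} and Lemma \ref{lem:double-cover}, $Y$ is a smooth, strongly non-liftable Calabi--Yau variety.

For the last assertion, let $n\geq8$ and $m=\lfloor n/2\rfloor-2$. Bertrand's postulate gives a prime $p$ with $2^m<p<2^{m+1}$. The first assertion applies to this $p$, so $f(n)\geq p>2^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
Define $M_0=2$ and $M_{i+1}=M_i(M_i+1)$, and let $t$ be minimal with $M_t\geq p-1$. Since $M_i\geq2^{2^i}$, we have $t\leq\lceil\log_2\log_2p\rceil$. Hence $u=n-t-3\geq2$, and
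\[
N=2^uM_t\geq4(p-1)>2p .
\]
Write $N=c+jp$ with $1\leq c\leq p$. Then $j\geq1$ and $2c<N$.

Choose distinct smooth curves $F_1,\ldots,F_j\in|pD|$. Choose also distinct fibres $H,G_1,\ldots,G_{N+1}$ of the projection $S\times\BP^1\to\BP^1$. The boundary
\[
\frac1N(cD+F_1+\cdots+F_j)\times\BP^1+\Bigl(1-\frac1N\Bigr)H+\frac1N(G_1+\cdots+G_{N+1})
\]
defines an snc pair of level $N$ on $S\times\BP^1$. Separate $H$ from the preimages of $C_1,\ldots,C_4,F_1,\ldots,F_j$, and then from that of $C_0$. This gives an snc pair of level $N$ on a threefold $V$ as in Proposition \ref{prop:threefold}.

Apply Lemma \ref{lem:klt-step} first $u$ times with $a=2$, and then with $a=M_i+1$ for $i=t-1,\ldots,0$. These values of $a$ are less than $p$, by the choice of $t$. We obtain a tower $Z\to V$ of dimension $3+u+t=n$ and a klt pair $(Z,\frac12B)$ of level $2$. In particular $B$ is reduced. By Lemma \ref{lem:double-cover}, the double cover $\pi\colon Y\to Z$ branched along $B$ is a strongly non-liftable Calabi--Yau variety, and its singularities are hypersurface singularities.

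We have $K_Y=\pi^*(K_Z+\frac12B)$. A crepant finite cover of degree less than $p$ of a klt pair is klt \cite[Corollary 2.43]{Kol13}. Since $K_Y$ is Cartier, the discrepancies of $Y$ are integers, so $Y$ is canonical.
\end{proof}

\appendix

\section{Explicit Examples in Small Dimension}
\label{app:small}

For special primes, the recursion used for Theorem \ref{thm:canonical} also produces smooth varieties.

\begin{proposition}
Let $t\geq1$, and let $2=M_0,M_1,\ldots,M_t$ be integers with $M_{i+1}\in\{2M_i,\,M_i(M_i+1)\}$. If $p\geq5$ divides $4M_t-1$, then there is a smooth, strongly non-liftable Calabi--Yau variety of dimension $t+4$ over $k$. This applies in the following cases:
\[
\begin{array}{c|l|c|c}
\text{dimension}&M_0,\ldots,M_t&4M_t-1&p\\\hline
5&2,\ 6&23&23\\
6&2,\ 6,\ 42&167&167\\
7&2,\ 6,\ 42,\ 1806&31\cdot233&31,\ 233\\
8&2,\ 4,\ 8,\ 72,\ 5256&21023&21023.
\end{array}
\]
\end{proposition}

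\begin{proof}
Start from Proposition \ref{prop:fourfold} with $M=M_t$. For $i=t-1,\ldots,0$, apply Lemma \ref{lem:step} with $M=M_i$, $r=1$ and $a=M_{i+1}/M_i$. This $a$ divides $M_t$, so it is prime to $p$. Since $a_1\in\{1,M_i\}$, the coefficient of $H_1$ is $1-1/M_i$ or $0$. The new boundary is therefore again of the form $\frac1{M_i}A+(1-\frac1{M_i})E$, and we separate $A$ from the components of $E$ before continuing. At level $2$, separate all components and apply Lemma \ref{lem:double-cover}.
\end{proof}

\end{document}
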